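# A short proof of the quasi-isometry theorem for blueprints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbieri and Bitar showed that subshifts can be carried along quasi-isometries between finitely presented blueprints. They deduced that decidability of the domino problem and the existence of strongly aperiodic subshifts of finite type are quasi-isometry invariants, and that the domino problem is undecidable on Euclidean tilings with finite local complexity. We give short proofs of these results. Storing a quasi-isometry together with a coarse inverse reduces the coding to three equations between paths. Tilings are handled by two commuting maps, without any blueprint.

*Keywords:* quasi-isometries, blueprints, domino problem, aperiodicity, geometric tilings.

## 1. Introduction

Berger [5] proved that emptiness of subshifts of finite type (SFTs) on $\mathbb Z^2$ is undecidable, and that some nonempty ones are strongly aperiodic. Cohen [7] showed that both phenomena are quasi-isometry invariants of finitely presented groups. Barbieri and Bitar [2] extended this to **blueprints**, which describe families of graphs by states, generators and relations. Their central result is a coding theorem [2, Theorem 4.7], which they then apply to tilings of $\mathbb R^d$.

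Their proof stores a quasi-isometry $f$ in the labels of a graph. It imposes density and reachability by local rules, and interpolates along paths to make these properties global. For tilings, it first realizes the tiling space by a finitely presented blueprint, through a long geometric induction [2, Proposition 6.6].

Two observations remove these steps. First, if a coarse inverse of $f$ is stored as well, then density and reachability become single equations, and no interpolation is needed. Second, a grid simulated on a tiling need not be embedded. Any two commuting maps of bounded displacement will do, and rounding produces such maps on every tiling.

The ingredients have earlier sources. For groups, Cohen [7] already encodes a quasi-isometry paired with a coarse inverse, by means of increments. Labels made of stacked pointers are those of [2], which builds on [3, 4]. Jeandel [9] encodes actions of bounded displacement by local rules and, following Ballier and Stein [1], notes that monoids may replace groups. Hellouin de Menibus, Lutfalla and Vanier [8] treat planar tilings by overlaying a grid. Lemma 3.6 adapts the classical proof that finite presentability is a quasi-isometry invariant [6, I.8.24]. The only one of these results used below without proof is Berger's.

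### Main results

The coding theorem is Theorem 3.2. Its construction gives the first two results below, and the third is proved independently.

**Theorem A** (Theorem 4.1). *Among finitely presented, strongly connected blueprints, decidability of the domino problem is a quasi-isometry invariant.*

**Theorem B** (Theorem 4.2). *So is the existence of a nonempty strongly aperiodic SFT.*

**Theorem C** (Theorem 5.1). *If a finite set of punctured tiles with finite local complexity tiles $\mathbb R^d$, $d\ge2$, then its domino problem is undecidable. So is the domino problem of each of its tilings.*

Three points of comparison with [2] should be made explicit.

- The proof of [2, Lemma 4.12] rewrites a path step by step, and presupposes that every intermediate word is again a path. We include this assumption, condition $(*)$ below, in the meaning of "finitely presented". It is automatic for groups, and Theorem B is false without it (Example 2.3). Theorem C does not involve it.
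- The last clause of the coding theorem in [2] recovers a quasi-isometry with a quotient blueprint. The argument there produces a quotient *graph* (for groups, a Schreier graph), which need not come from a quotient blueprint. We prove the stronger statement with no quotient.
- Theorem A is refined in [2, Theorem 5.3] to a many-one equivalence, using one quasi-isometry constant for all models. The definition of quasi-isometric blueprints does not supply such a constant. We obtain many-one equivalence when it exists, and only Turing equivalence in general.

### Structure of the article

Section 2 recalls blueprints and describes their models by partial actions. Section 3 proves the coding theorem, and Section 4 deduces Theorems A and B. Section 5 proves Theorem C and can be read on its own.

## 2. Blueprints and their subshifts

### 2.1. Definitions

A **blueprint** $\Gamma=(M,S,\mathfrak i,\mathfrak t,R)$ has a set $M$ of states, a set $S$ of generators and a set $R\subseteq S^*\times S^*$ of relations, all finite here. Each generator $s$ has an initial state $\mathfrak i(s)$ and a nonempty set $\mathfrak t(s)$ of final states.

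A word $s_1\cdots s_n$ is **consistent** if $\mathfrak i(s_{k+1})\in\mathfrak t(s_k)$ for all $k<n$. A **substitution** passes from a consistent word $xay$ to a consistent word $xby$, where $(a,b)$ or $(b,a)$ lies in $R$. Words joined by a chain of substitutions are **equivalent**, written $u\sim v$.

A map $\varphi\colon S^*\to M\cup\{\varnothing\}$ is **consistent** if $\varphi(\varepsilon)\in M$, if $\varphi(ws)\in\mathfrak t(s)$ whenever $\mathfrak i(s)=\varphi(w)$, and if $\varphi(ws)=\varnothing$ otherwise. Its support is $\varphi^{-1}(M)$. It is a **model** if equivalent words of its support have the same value.

The **model graph** $G(\Gamma,\varphi)$ has as vertices the classes $[w]$ of words in the support, with edges $[w]\to[ws]$ and root $o=[\varepsilon]$. We call $\Gamma$ **strongly connected** if all its model graphs are. As is implicit in [2], blueprints have at least one model, and every state is the initial state of some generator.

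We call $\Gamma$ **finitely presented** if rewriting can be carried out inside supports:

> $(*)$ Let $\varphi$ be a consistent map taking equal values on any two words of its support that differ by one substitution. Then any two equivalent words of its support are joined by a chain of substitutions within the support.

A **configuration** over a finite alphabet $A$ is a pair $y=(\varphi,x)$, where $\varphi$ is a model and $x$ colors the vertices of $G(\Gamma,\varphi)$ by $A$. We regard it as a map $S^*\to(M\times A)\cup\{\varnothing\}$, and put $(y\cdot w)(u)=y(wu)$ for $w$ in its support.

A **pattern** is such a map with finite support. It **occurs** in $y$ if some $y\cdot w$ agrees with it on that support. The **subshift** $X[\Gamma,\mathcal F]$ consists of the configurations in which no pattern of $\mathcal F$ occurs, and $X[\Gamma,\varphi,\mathcal F]$ consists of those with model $\varphi$. When $\mathcal F$ is finite, the subshift is an **SFT**.

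A subshift is **strongly aperiodic** if $y\cdot w=y$ implies $w\sim\varepsilon$ for each of its configurations $y$. The **$\Gamma$-domino problem** asks whether $X[\Gamma,\mathcal F]\neq\varnothing$, given $A$ and a finite set $\mathcal F$ of patterns with supports of the form $\{\varepsilon,s\}$.

### 2.2. Partial actions

**Definition 2.1.** A **$\Gamma$-set** is a set $Z$ in which each point $z$ has a state $\sigma(z)\in M$ and, for each generator $s$ with $\mathfrak i(s)=\sigma(z)$, a successor $z\cdot s$ with state in $\mathfrak t(s)$. A word $u$ is **readable** at $z$ if $z\cdot u$ is defined. We require $z\cdot a=z\cdot b$ whenever $(a,b)\in R$ and both words are readable at $z$.

A **morphism** of $\Gamma$-sets preserves states and successors, so the same words are readable at a point and at its image. Put $\varphi_z(u)=\sigma(z\cdot u)$ if $u$ is readable at $z$, and $\varphi_z(u)=\varnothing$ otherwise.

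**Lemma 2.2.** *Let $\Gamma$ be finitely presented and strongly connected.*

1. *Every model graph is a $\Gamma$-set.*
2. *Equivalent words readable at a point $z$ of a $\Gamma$-set $Z$ lead to the same point. Thus $\varphi_z$ is a model, and $[u]\mapsto z\cdot u$ is a morphism $\pi_z\colon G(\Gamma,\varphi_z)\to Z$.*
3. *If $Z$ is a model graph, then $\pi_z$ is an isomorphism. In particular, $z\cdot a=z\cdot b$ implies $a\sim b$.*

*Proof.* (1) By $(*)$, two representatives of a vertex are joined by a chain in the support. All words of the chain have the same state, so a generator leaving that state can be appended to all of them. Hence $[w]\cdot s=[ws]$ is well defined. The relations hold by the definition of $\sim$.

(2) Two readable words differing by one substitution lead to the same point. So $(*)$ applies to $\varphi_z$, and we follow the chain.

(3) Since $Z$ is strongly connected, some vertex $w$ of $W=G(\Gamma,\varphi_z)$ is sent to the root $o$ of $Z$. Then $\varphi_w=\varphi_o$, so $\pi_w$ is a morphism $Z\to W$. The morphism $\pi_w\pi_z$ fixes $w$, hence every point reachable from $w$, hence all of $W$. So $\pi_z$ is injective. It is onto because $Z$ is strongly connected. ∎

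By (2), the points reachable from $z$ form the image of a strongly connected graph. Every $\Gamma$-set is therefore a disjoint union of strongly connected **components**.

If $Z$ is colored by $A$, reading states and colors from $z$ gives a configuration $\langle z\rangle$, and
$$\langle z\cdot u\rangle=\langle z\rangle\cdot u. \tag{1}$$
We say that $Z$ **avoids** $\mathcal F$ if no $\langle z\rangle$ agrees with a pattern of $\mathcal F$ on that pattern's support. By (1), every $\langle z\rangle$ then lies in $X[\Gamma,\mathcal F]$.

**Example 2.3.** Theorem B fails without $(*)$. Take states $0,1,2$, generators $s\colon0\to0$, $a\colon1\to2$, $b\colon2\to1$, and relations $(\varepsilon,a)$, $(a,ss)$, $(ss,sss)$. As $\varepsilon\sim a$ and $b\sim ba$, the only model has support $s^*$. We have $s^n\sim\varepsilon$ for $n\geq2$, while no substitution applies to $s$. The model graph thus has two vertices and is strongly connected.

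This blueprint is quasi-isometric to the trivial group, on which every SFT is strongly aperiodic. However, if $y\in X[\Gamma,\mathcal F]$, then $y\cdot ss$ is a constant configuration in $X[\Gamma,\mathcal F]$, and it is fixed by $s\not\sim\varepsilon$.

## 3. Quasi-isometries between finitely presented blueprints

From now on $\Gamma_1$ and $\Gamma_2$ are finitely presented and strongly connected, with generators $S_1,S_2$ and relations $R_1,R_2$.

### 3.1. The coding theorem

Let $d(v,v')$ be the length of a shortest directed path from $v$ to $v'$. A map $f\colon Z\to V$ between model graphs is a **quasi-isometry** with constant $K\geq1$ if
$$K^{-1}d(z,z')-K\le d(f(z),f(z'))\le K\,d(z,z')+K,$$
and each $v\in V$ has a point $g(v)\in Z$ with both $d(v,fg(v))$ and $d(fg(v),v)$ at most $K$. The **coarse inverse** $g$ is again a quasi-isometry. Two blueprints are **quasi-isometric** if every model graph of one is quasi-isometric to every model graph of the other.

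**Definition 3.1** ([2, Definition 4.6]). Let $\mathcal F$ be a set of patterns for $\Gamma_2$, and let $I=\{1,\dots,N\}$. A $\Gamma_1$-subshift $Y$ **codes $\mathcal F$ for $N$** if there are a set $Q\subseteq Y\times I$ and computable maps
$$\theta\colon Y\to S_1^{\le N}\times I,\qquad \mu\colon Q\times S_2^*\to S_1^*\times I,\qquad \gamma\colon Q\to X[\Gamma_2,\mathcal F]$$
with the following properties.

- (a) If $\theta(y)=(w,i)$, then $(y\cdot w,i)\in Q$.
- (b) If $u$ is in the support of $\gamma(y,i)$ and $\mu(y,i,u)=(w,j)$, then $\gamma(y,i)\cdot u=\gamma(y\cdot w,j)$.
- (c) If $(y,i)$ and $(y\cdot w,j)$ lie in $Q$, then $(w,j)=\mu(y,i,u)$ for some $u$.

**Theorem 3.2.** *For each $N\geq1$ and each set $\mathcal F$ of patterns for $\Gamma_2$ there is a subshift $\mathtt{QI}(\mathcal F,N)=X[\Gamma_1,\mathcal F']$ such that:*

1. *$\mathcal F'$ is effectively constructed from $N$ and $\mathcal F$. It is finite, or recursively enumerable, exactly when $\mathcal F$ is.*
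2. *Suppose that $G(\Gamma_2,\varphi_2)$ is quasi-isometric to $G(\Gamma_1,\varphi_1)$ with constant $K$. If $N$ is large enough in terms of $K$, then $X[\Gamma_2,\varphi_2,\mathcal F]\ne\varnothing$ implies $X[\Gamma_1,\varphi_1,\mathcal F']\neq\varnothing$, for every $\mathcal F$.*
3. *$\mathtt{QI}(\mathcal F,N)$ codes $\mathcal F$ for $N$.*
4. *If $X[\Gamma_1,\varphi_1,\mathcal F']\neq\varnothing$, there is a model $\varphi_2$ such that $X[\Gamma_2,\varphi_2,\mathcal F]\neq\varnothing$ and $G(\Gamma_2,\varphi_2)$ is quasi-isometric to $G(\Gamma_1,\varphi_1)$.*

We first obtain items 1–3, which is all that Section 4 needs. Item 4 comes from one further label in Section 3.3.

### 3.2. Encoding quasi-isometries through drawings

**Definition 3.3.** Let $V$ be a model graph of $\Gamma_1$. A **drawing** on $V$ consists of a colored $\Gamma_2$-set $Z$, maps $f\colon Z\to V$ and $g\colon V\to Z$, and words $\alpha(z,s),\lambda(v)\in S_1^*$ and $\beta(v,t)\in S_2^*$ such that
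$$f(z\cdot s)=f(z)\cdot\alpha(z,s),\qquad g(v\cdot t)=g(v)\cdot\beta(v,t),\qquad fg(v)=v\cdot\lambda(v). \tag{2}$$
Here $s\in S_2$ ranges over the generators readable at $z$, and $t\in S_1$ over those readable at $v$. The drawing has **size** $n$ if these words have length at most $n$ and the fibers of $f$ have at most $n$ points.

We extend $\alpha$ and $\beta$ to readable words by concatenating along paths. The first two equations of (2) then hold for words.

**Lemma 3.4.** *A quasi-isometry $f\colon Z\to V$ with constant $K$, from a colored model graph of $\Gamma_2$, is part of a drawing whose size depends only on $K$.*

*Proof.* Let $g$ be a coarse inverse, and let $\alpha,\beta,\lambda$ label shortest paths. Then $|\alpha|\le2K$ and $|\lambda|\le K$. Since $d(fg(v),fg(v\cdot t))\le2K+1$, we have $|\beta|\le K(3K+1)$. Points of a fiber are at distance at most $K^2$, and out-degrees are at most $|S_2|$, so the fibers are bounded. ∎

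Consider a drawing of size $N$. Number each fiber, so that $Z=\{(v,i):1\le i\le k(v)\}$ with $0\le k(v)\le N$. The **label** of $v$ records:

- the number $k(v)$, the words $\lambda(v)$ and $\beta(v,t)$, and the index of $g(v)$;
- for each $z=(v,i)$, its state and color, the words $\alpha(z,s)$, and the indices of the points $z\cdot s$.

The labels lie in a finite alphabet and determine the drawing.

Conversely, given any labeling of $V$, use the first and third equations of (2) to *define* $z\cdot s$ and $g(v)$. The result is a drawing exactly when the following hold at every $v$.

- **(D1)** The label makes sense: it has one entry for each readable generator, its words are readable where they are used, its indices name existing points, and $z\cdot s$ has its state in $\mathfrak t(s)$.
- **(D2)** We have $z\cdot a=z\cdot b$ for each $z=(v,i)$ and each $(a,b)\in R_2$ readable at $z$. Also $g(v)\cdot\beta(v,t)=g(v\cdot t)$ for each readable $t$.

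By Lemma 2.2, the equations in (D2) say that the indices on both sides agree and that, respectively,
$$\alpha(z,a)\sim\alpha(z,b),\qquad \lambda(v)\,\alpha\bigl(g(v),\beta(v,t)\bigr)\sim t\,\lambda(v\cdot t). \tag{3}$$
Equivalence may be undecidable, so we bound the rewriting. An **$N$-drawing** is a drawing of size $N$ in which each equivalence (3) takes at most $N$ substitutions. Let $\mathtt{QI}(\mathcal F,N)$ be the set of labeled model graphs that describe $N$-drawings in which $Z$ avoids $\mathcal F$.

**Lemma 3.5.** *A drawing of size $n$ is an $N$-drawing for all $N$ large enough in terms of $n$. Moreover, $\mathtt{QI}(\mathcal F,N)$ is defined by a set $\mathcal F'=\mathcal F'_0\cup\bigcup_{p\in\mathcal F}\mathcal F'_p$, where the sets $\mathcal F'_0$ and $\mathcal F'_p$ are finite and computable from $N$, $A$ and $p$.*

*Proof.* The lengths of the words in (3) are bounded in terms of $n$. There are finitely many equivalent pairs of such words, which proves the first claim.

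Conditions (D1) and (D2) at $v$, with the bound on substitutions, are decided by following boundedly many labels from $v$. They therefore depend only on the restriction of $\langle v\rangle$ to $S_1^{\le r}$, for a computable $r$. Let $\mathcal F'_0$ list the maps on $S_1^{\le r}$ that have consistent states and fail this test. States determine supports, so such a pattern occurs at $v$ only if it is the whole restriction.

Define $\mathcal F'_p$ in the same way, from the test that $p$ is not read at any point $(v,i)$. ∎

*Proof of Theorem 3.2, items 1–3.* Lemma 3.5 gives the effective construction, and shows that $\mathcal F'$ is finite or recursively enumerable when $\mathcal F$ is. For item 2, color $G(\Gamma_2,\varphi_2)$ so as to avoid $\mathcal F$, and apply Lemmas 3.4 and 3.5.

For item 3, consider the drawing described by a configuration $y$. By the second equation of (2), all the points $g(v)$ lie in one component $Z_0$ of $Z$. Put $(y,i)$ in $Q$ when $(o,i)\in Z_0$. By Lemma 2.2(3), $y\cdot w$ describes the same drawing with the root moved to $[w]$. Hence $(y\cdot w,j)\in Q$ exactly when $([w],j)\in Z_0$.

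Writing $z=(o,i)$, define
$$\theta(y)=\bigl(\lambda(o),\ \text{index of }g(o)\bigr),\qquad \gamma(y,i)=\langle z\rangle,\qquad \mu(y,i,u)=\bigl(\alpha(z,u),\ \text{index of }z\cdot u\bigr),$$
with $\mu(y,i,u)=(\varepsilon,1)$ if $u$ is not readable. These maps are computed by following labels. Property (a) holds because $g(o)\in Z_0$, and (b) is equation (1). Since $Z_0$ is strongly connected, (c) holds up to replacing $w$ by an equivalent word.

Two formalities remain, and neither is used later.

*Equality of words in (c).* Compute a nonempty word $\ell\sim\varepsilon$ readable at $z$, and write $u=\ell^nu'$ with $n$ maximal. Redefine the word in $\mu(y,i,u)$ as the $n$-th term of a computable enumeration, with repetitions allowed, of the words in the support of $y$ equivalent to $\alpha(z,u')$. This preserves (b). A shortest path $u'$ to a given point does not begin with $\ell$, so every representative $w$ is now attained.

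*The converse in item 1.* Add a letter $\#$ and forbid it. Whenever the $n$-th pattern for $\Gamma_2$ ($n\ge1$) belongs to $\mathcal F$, also forbid $\#$ at the word $t^n$, for a fixed $t\in S_1$. The subshift is unchanged, and $\mathcal F$ can now be read off from $\mathcal F'$. ∎

### 3.3. Recovering the quasi-isometry

Call a drawing **exact** if it comes with words $\kappa(z)\in S_2^*$, also bounded by its size, such that $gf(z)\cdot\kappa(z)=z$ and
$$\beta(v,a)\sim\beta(v,b),\qquad \kappa(z)\,s\sim\beta\bigl(f(z),\alpha(z,s)\bigr)\,\kappa(z\cdot s) \tag{4}$$
for all $(a,b)\in R_1$ readable at $v$ and all $s\in S_2$ readable at $z$.

**Lemma 3.6.** *The drawing of Lemma 3.4 can be made exact. Conversely, in an exact drawing of size $n$, the set $Z$ is a model graph and $f$ is a quasi-isometry.*

*Proof.* In Lemma 3.4 we have $d(fgf(z),f(z))\le K$, so we can choose $\kappa(z)$ of length at most $2K^2$. The two sides of each formula in (4) are paths in a model graph with the same endpoints. They are equivalent by Lemma 2.2(3).

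Conversely, take an exact drawing. Let $W=G(\Gamma_2,\varphi_{g(o)})$, with root $o'$, and let $\pi=\pi_{g(o)}\colon W\to Z$. Lift $g$ to $W$ by setting
$$\tilde g(o\cdot a)=o'\cdot\beta(o,a).$$
By $(*)$, to see that $\tilde g$ is well defined it suffices to change $a$ by one substitution within the support. By (4), this replaces a factor of $\beta(o,a)$ by an equivalent one, which does not change the endpoint by Lemma 2.2(2). Thus $\pi\tilde g=g$ and $\tilde g(v\cdot a)=\tilde g(v)\cdot\beta(v,a)$.

Put $h(z)=\tilde gf(z)\cdot\kappa(z)$. Then $\pi h(z)=z$, and (4) gives
$$h(z\cdot s)=\tilde gf(z)\cdot\beta\bigl(f(z),\alpha(z,s)\bigr)\kappa(z\cdot s)=\tilde gf(z)\cdot\kappa(z)s=h(z)\cdot s.$$
So $h\colon Z\to W$ is an injective morphism. It is onto because $W$ is strongly connected.

For the metric claim, note that there is a constant $C$ with $d(v',v)\le C\,d(v,v')$ in all model graphs of either blueprint. Indeed, the models whose support contains a generator $t$ form a compact set. It is covered by the open sets $\{\varphi:\varphi(tw)\ne\varnothing\}$ with $tw\sim\varepsilon$, and a finite subcover bounds the length of a path reversing any edge.

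By (2), both $f$ and $g$ are $n$-Lipschitz. Also $d(v,fg(v))\le n$ and $d(gf(z),z)\le n$. Hence $d(fg(v),v)\le Cn$ and
$$d(z,z')\le Cn+n\,d(f(z),f(z'))+n,$$
so $f$ is a quasi-isometry. ∎

*Proof of Theorem 3.2, item 4.* Add the words $\kappa$ to the labels and require exactness, again with at most $N$ substitutions in each equivalence. As in (3), the equation $g(v)\cdot\kappa(z)=z$ for $z=(v,i)$ amounts to an equality of indices together with $\lambda(v)\alpha(g(v),\kappa(z))\sim\varepsilon$.

The new conditions compare words of bounded length read near $v$, so Lemma 3.5 holds with the same proof. By the first half of Lemma 3.6, so do items 1–3. The second half gives item 4. ∎

## 4. QI-rigidity

In this section $\Gamma_1$ and $\Gamma_2$ are also assumed to be quasi-isometric.

### 4.1. The domino problem

**Theorem 4.1.** *The domino problems of $\Gamma_1$ and $\Gamma_2$ are Turing equivalent. If one quasi-isometry constant serves for all pairs of model graphs, they are many-one equivalent.*

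*Proof.* First, the usual higher block recoding turns a finite set $\mathcal F'$ with supports in $S_1^{\le r}$ into an instance of the domino problem. The new letters are the maps $P$ on $S_1^{\le r}$ that have consistent states and extend no pattern of $\mathcal F'$. Along an edge $v\to v\cdot t$, we require that $P_v(\varepsilon)$ carry the state of $v$ and that $P_v(tu)=P_{v\cdot t}(u)$ for $|u|<r$. A configuration avoiding $\mathcal F'$ gives a solution by restricting each $\langle v\rangle$. Conversely, a solution satisfies $P_v(u)=P_{v\cdot u}(\varepsilon)$ for readable $u$ with $|u|\le r$, so the colors in the $P_v(\varepsilon)$ avoid $\mathcal F'$.

By items 2 and 3 of Theorem 3.2,
$$X[\Gamma_2,\mathcal F]\neq\varnothing\iff \mathtt{QI}(\mathcal F,N)\ne\varnothing\ \text{ for some }N.$$
With a uniform constant, a fixed $N$ suffices, and this is a many-one reduction.

In general, an oracle for the $\Gamma_1$-domino problem lets us try each $N$ in turn, and so semi-decide nonemptiness of $X[\Gamma_2,\mathcal F]$. Emptiness is semi-decidable by compactness, since this set is defined by a recursively enumerable list of conditions, each involving finitely many coordinates. Running both searches decides the $\Gamma_2$-domino problem. The roles of the two blueprints are symmetric. ∎

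### 4.2. Strong aperiodicity

**Theorem 4.2.** *If one of $\Gamma_1,\Gamma_2$ has a nonempty strongly aperiodic SFT, so does the other.*

*Proof.* Let $X[\Gamma_2,\mathcal F]$ be such an SFT, and choose $N$ so that the SFT $\mathtt{QI}(\mathcal F,N)$ is nonempty. Suppose one of its configurations satisfies $y\cdot w=y$, and put $v=[w]$. The same labels are read from $v$ as from $o$, so $\lambda(v)=\lambda(o)=:\lambda$ and $\langle g(v)\rangle=\langle g(o)\rangle$.

We have $g(v)=g(o)\cdot u$ for $u=\beta(o,w)$. By (1), the word $u$ fixes $\langle g(o)\rangle\in X[\Gamma_2,\mathcal F]$. Hence $u\sim\varepsilon$ and $g(v)=g(o)$. Applying $f$ gives $v\cdot\lambda=o\cdot\lambda$.

Choose $\lambda'$ with $o\cdot\lambda\lambda'=o$. Then $\lambda\lambda'\sim\varepsilon$, so $v=v\cdot\lambda\lambda'=o$. That is, $w\sim\varepsilon$. ∎

**Remark 4.3.** The map $y\mapsto\langle g(o)\rangle$ from $\mathtt{QI}(\mathcal F,N)$ to $X[\Gamma_2,\mathcal F]$ is computable. So having a nonempty SFT without computable points is also a quasi-isometry invariant.

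## 5. The domino problem on Euclidean tilings

Let $\mathcal P$ be a finite set of **punctured tiles**: subsets of $\mathbb R^d$ homeomorphic to the closed $d$-ball, with $0$ in their interior, no two of which are translates. A **tiling** covers $\mathbb R^d$ by translates $t+p$, with $t\in\mathcal P$, that have disjoint interiors. The point $p$ is the **position** of the tile $t+p$.

Let $B_r$ be the closed ball of radius $r$ about $0$, and let $\rho$ be the least radius such that $B_\rho$ contains every tile of $\mathcal P$. In any tiling, every point is within $\rho$ of a position. The **$r$-patch** of a tiling $T$ at a position $p$ is the set of tiles of $T-p$ that meet $B_r$. **Finite local complexity** means that, for each $r$, only finitely many $r$-patches occur in tilings by $\mathcal P$.

The **$\mathcal P$-domino problem** takes a finite alphabet and a finite list of finite colored partial tilings. It asks whether some tiling has a coloring that contains no translate of a member of the list. The **$T$-domino problem** asks the same of a fixed tiling $T$.

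As in [2], positions in the input are written as integer combinations of the finitely many differences of norm at most $3\rho$ between positions in a tiling. Every $r$-patch can be written in this way: join two positions by a segment, walk along it in steps of length at most $\rho$, and take a tile containing each point visited.

**Theorem 5.1.** *Let $d\geq2$, and suppose that $\mathcal P$ has finite local complexity and admits a tiling. Then the $\mathcal P$-domino problem is undecidable, and so is the $T$-domino problem for every tiling $T$.*

*Proof.* By Berger's theorem [5], the following is undecidable: given a finite set $C$ and relations $H_1,H_2\subseteq C\times C$, is there a map $\omega\colon\mathbb Z^2\to C$ with $(\omega(n),\omega(n+e_k))\in H_k$ for all $n$ and $k=1,2$?

Put $r=(4+2\sqrt d)\rho$. Let $D$ be the finite set of differences of norm at most $r$ between positions in a tiling. We use the alphabet $C\times D\times D$, so a coloring gives each position $p$ a symbol $c(p)\in C$ and two points $a_1(p),a_2(p)\in p+D$. The **rule** at $p$ is that $a_1(p)$ and $a_2(p)$ are positions, and that
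$$a_1a_2(p)=a_2a_1(p),\qquad \bigl(c(p),c(a_k(p))\bigr)\in H_k\quad(k=1,2).$$

The rule depends only on the positions within distance $r$ of $p$ and on their colors. Forbid the colored $r$-patches that violate it at $0$. This list is computable from $(C,H_1,H_2)$, since the uncolored $r$-patches and the additive relations needed among elements of $D$ are fixed finite data.

A translate of an $r$-patch inside a tiling accounts for all the positions in the corresponding ball. This is because it covers the ball, and an interior point of one tile lies in no other tile. So a coloring avoids the list exactly when it obeys the rule everywhere.

It remains to show, for every tiling $T$, that $T$ has such a coloring if and only if $\omega$ exists.

Given such a coloring and a position $p$, the map $(m,n)\mapsto c(a_1^ma_2^n(p))$ satisfies the constraints $H_1,H_2$ on $\mathbb N^2$, because $a_1$ and $a_2$ commute. Compactness gives a solution on $\mathbb Z^2$.

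Conversely, let $\omega$ be a solution, extended to $\mathbb Z^d$ by ignoring the other coordinates. For $n\in\mathbb Z^d$, choose a position $f(n)$ of $T$ within $\rho$ of $3\rho n$. For a position $p$, let $g(p)\in\mathbb Z^d$ be a nearest lattice point to $p/(3\rho)$. Since $f(n)/(3\rho)$ is within $1/3$ of $n$, we have $gf(n)=n$. Define
$$c(p)=\omega(g(p)),\qquad a_k(p)=f\bigl(g(p)+e_k\bigr).$$
Then $\|a_k(p)-p\|\le\rho+3\rho+\tfrac32\sqrt d\,\rho\le r$, so this is a coloring by our alphabet. Moreover $g(a_k(p))=g(p)+e_k$. The constraints $H_k$ therefore hold, and both $a_1a_2(p)$ and $a_2a_1(p)$ equal $f(g(p)+e_1+e_2)$. ∎
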